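\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bQ}{\overline{\mathcal{Q}}}
\newcommand{\uO}{\underline{\mathcal{O}}}
\newcommand{\nest}{S^{[\boldsymbol{n}]}_{\boldsymbol{\beta}}}
\newcommand{\LL}{\mathbb{L}^{\bullet}}
\newcommand{\Fb}{F^{\bullet}}
\newcommand{\Fbv}{F^{\bullet\vee}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
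\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vir}{\operatorname{vir}}

\title[The virtual class from a flag bundle]{Nested Hilbert schemes on surfaces:\\ The virtual class from a flag bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gholampour, Sheshmani and Yau that nested Hilbert schemes of points and curves on a nonsingular projective surface carry a natural perfect obstruction theory. We embed the nested Hilbert scheme in a flag bundle, and the snake lemma presents its conormal sheaf as a quotient of an explicit vector bundle. The argument treats all surfaces, all curve classes and all lengths of flags at once. It gives the same virtual tangent complex and the same virtual class as the original construction.
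\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Nested Hilbert schemes of a surface $S$ include the Hilbert schemes of points, the Hilbert schemes of curves, and the moduli spaces of stable pairs. They are usually singular. Gholampour-Sheshmani-Yau \cite{GSY17a} equipped them with a perfect obstruction theory, whose virtual class also arises on torus fixed loci in local Donaldson-Thomas theory \cite{GSY17b} and in Vafa-Witten theory \cite{TT17}. Their proof uses Illusie's deformation theory of graded algebras, several compatibilities between reduced Atiyah classes, and an induction on the length of the flag.

Gholampour-Thomas \cite{GT17,GT19} found a second construction using degeneracy loci. On a general surface it requires a modification of the relevant complex after pulling back to an affine bundle. More recently, Dominguez-Gholampour \cite{DG26} recovered the 2-step virtual cycle from a 3-term complex by blowing up, and Minddal \cite{Mi26} described the case of points in $\C^2$ as a zero locus. The derived hyperquot schemes of \cite{MPR24} give a different obstruction theory. In this paper we obtain the theorem of \cite{GSY17a} directly from Grothendieck's embedding of the Hilbert scheme.

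\subsection{Nested Hilbert schemes on surfaces}
Let $S$ be a nonsingular complex projective surface with canonical bundle $\omega_S$, and put $K_S=c_1(\omega_S)$. Fix $r\ge2$, nonnegative integers $\boldsymbol n=n_1,\dots,n_r$, and classes $\boldsymbol\beta=\beta_1,\dots,\beta_{r-1}$ in $H^2(S,\ZZ)$. A morphism from a scheme $U$ to $X:=\nest$ consists of the ideals $\cI_i\subseteq\cO_{S\times U}$ of flat families of subschemes of length $n_i$, and flat families of effective Cartier divisors $\cD_i\subset S\times U$ of class $\beta_i$, subject to
$$\cI_i(-\cD_i)\subseteq\cI_{i+1},\qquad 1\le i<r.$$
We use the same letters for the universal objects. Write $\Phi_i\colon\cI_i\to\cI_{i+1}(\cD_i)$ for the inclusions and $\pi\colon S\times X\to X$ for the projection. We prove the following, which is \cite[Theorem 1 and Proposition 2.2]{GSY17a} (see Propositions \ref{pot}, \ref{tangent} and Section \ref{final}).

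\begin{theorem}\label{main}
There is a natural perfect obstruction theory $\Fb\to\LL_X$ on $X=\nest$ with
\begin{equation}\label{Tvir}
\Fbv\cong\cone\left(\Big[\bigoplus_{i=1}^r\dR\sHom_\pi(\cI_i,\cI_i)\Big]_0\longrightarrow\bigoplus_{i=1}^{r-1}\dR\sHom_\pi\big(\cI_i,\cI_{i+1}(\cD_i)\big)\right),
\end{equation}
the arrow being $(f_i)\mapsto(f_{i+1}\Phi_i-\Phi_if_i)$. It defines a virtual fundamental class
$$[X]^{\vir}\in A_d(X),\qquad d=n_1+n_r+\frac12\sum_{i=1}^{r-1}\beta_i\cdot(\beta_i-K_S).$$
\end{theorem}
Here the trace-free part $[\ \ ]_0$ is the cone of the diagonal map of scalars from $\dR\pi_*\cO$, which is split by the trace.

By Siebert's formula \cite[Theorem 4.6]{S04}, the virtual class of a projective scheme depends only on the $K$-theory class of the virtual tangent bundle. So \eqref{Tvir} shows that $[X]^{\vir}$ is the class of \cite{GSY17a}. We do not compare the two morphisms to $\LL_X$, and we do not discuss the reduced class or the computations of invariants in that paper.

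\subsection{The flag bundle construction}
Choosing generators of high degree for the ideals embeds $X$ in a nonsingular flag bundle $Y$ over $S^{[n_r]}$, with ideal $J$ say. The generators extend over $Y$, but the relations among them need not. Their failure to extend is a map $W^\vee\to J/J^2$, where $W$ is the sheaf of maps from the relations to the quotients. Serre duality shows that $W$ is a vector bundle. The map is surjective, because wherever the relations extend the family is flat, and so lies in $X$. Hence $\{W^\vee\to\Omega_Y|_X\}$ is a perfect obstruction theory.

The closest precedent is the work of Marian-Oprea \cite{MO07} on Quot schemes of curves. They use Grothendieck's embedding to resolve the tangent-obstruction complex and then apply the construction of Li and Tian. Their Remark 1 suggests that the resulting cone is the normal cone of the embedding. The same embedding underlies \cite{CK01}. Working over the last Hilbert scheme of points is suggested for $r=2$ in \cite[Section 2.2]{GSY17a}, where Gillam's theorem \cite{G11} is invoked. The vanishing of $\Ext^2$ for torsion quotients is familiar from \cite{OP21}, and testing flatness by lifting relations is classical \cite{A76}. Our contribution is to combine these ideas into a direct construction on the conormal sheaf, for the whole flag at once. No previously constructed obstruction theory is needed.

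\subsection{Notation and conventions}\label{notation}
\begin{enumerate}
\item All projections along $S$ are called $\pi$, and $\dR\sHom_\pi=\dR\pi_*\dR\sHom$. We omit evident pullbacks, and write $|_U$ for restriction to $S\times U$. We assume $X\neq\emptyset$.

\item A perfect obstruction theory is a morphism in the derived category, from a complex of vector bundles in degrees $-1,0$ to the cotangent complex $\LL_X$, that is bijective on $h^0$ and surjective on $h^{-1}$. These conditions and the virtual class \cite{BF97} involve only the truncation $\tau_{\ge-1}\LL_X$. This is $\{J/J^2\to\Omega_Y|_X\}$ whenever $X$ has ideal $J$ in a nonsingular $Y$. We work with the truncation, and lift to $\LL_X$ in the last step of Section \ref{final}.

\item Apart from base change, Serre duality and Riemann-Roch, we use the following classical facts.
\begin{itemize}
\item $S^{[n]}$ is nonsingular of dimension $2n$, with tangent space $\Hom(I,\cO_S/I)$ at $I$ \cite{F68,G61}.
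\item For a fixed Hilbert polynomial and a sufficiently high power $L$ of an ample line bundle, $I\mapsto H^0(I\otimes L)$ is a closed embedding of the Hilbert scheme in a Grassmannian of $H^0(L)$ \cite{G61}.
\item (Flatness criterion) Let $N\subset R$ be an ideal with $N^2=0$. An $R$-module $M$ is flat if $M/NM$ is $R/N$-flat and $N\otimes M\to M$ is injective \cite[Theorem 22.3]{M86}.
\item (Hilbert-Burch) Let $R$ be a Noetherian local ring. An ideal $E$ with a resolution $0\to R^k\to R^{k+1}\to E\to0$ is the product of a nonzerodivisor and the ideal of maximal minors \cite[Theorem 20.15]{E95}.
\end{itemize}

\item A \emph{chain} is a diagram of sheaves $A=(A_1\xrightarrow{a_1}\cdots\xrightarrow{a_{r-1}}A_r)$. The sheaf $\sHom_\pi(A,B)$ of maps of chains is the kernel of
$$\delta\colon\bigoplus_{i=1}^r\sHom_\pi(A_i,B_i)\to\bigoplus_{i=1}^{r-1}\sHom_\pi(A_i,B_{i+1}),\qquad (f_i)\mapsto(f_{i+1}a_i-b_if_i).$$
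Define $\dR\sHom_\pi(A,B)$ to be $\cone(\delta)[-1]$, after resolving $B$ by chains of injective sheaves (cf.\ \cite{GK05}). It takes short exact sequences in either variable to exact triangles.

For a sheaf $G$ let $G^{\le j}$ be the chain $(G=\cdots=G\to0\to\cdots\to0)$ with $j$ copies of $G$, and let $\underline G:=G^{\le r}$. If $B=G^{\le j}$, then $\delta$ is triangular and invertible on the first $j-1$ summands. Therefore
\begin{equation}\label{const}
\dR\sHom_\pi(A,G^{\le j})\cong\dR\sHom_\pi(A_j,G).
\end{equation}
\end{enumerate}

\section{Nested Hilbert schemes in flag bundles}
On $S\times X$ define
$$\cE_i:=\cI_i(-\cD_i-\cdots-\cD_{r-1})\subseteq\cO,\qquad \cQ_i:=\cO/\cE_i,\qquad \bQ_i:=\cE_r/\cE_i,$$
so that $\cE_1\subseteq\cdots\subseteq\cE_r=\cI_r$. These form chains $\cE,\cQ,\bQ$ of $X$-flat sheaves. The next lemma is standard (cf.\ \cite{F68}), and only translates the definition of $X$ into the language of flags.

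\begin{lem}\label{flag}
The flag $\cE$ identifies $X$ with an open and closed subscheme of the Hilbert scheme of flags of $r$ ideals of $\cO_S$.
\end{lem}
\begin{proof}
Let $E\subseteq\cO_{S\times U}$ have $U$-flat quotient and nonzero fibers. The fibers are torsion free, so they have homological dimension at most $1$, and by flatness so does $E$. By Hilbert-Burch, locally $E=fI$, where $V(I)$ has finite fibers over $U$. The maps $f\colon\cO\to\cO$ and $E\cong I\to\cO$ are injective on fibers, so $V(f)$ and $V(I)$ are $U$-flat.

Suppose that $fI\subseteq f'I'$ for two such products. Then $f$ vanishes on $V(f')\setminus V(I)$, which contains all associated points of the flat family of curves $V(f')$. Hence $f'$ divides $f$, and $f/f'$ is nonzero on fibers. It follows that the local factorizations glue to a unique expression $E=\cI(-\cD)$, and that consecutive divisors in a flag differ by a flat family of effective Cartier divisors. Finally, the colengths and the divisor classes are locally constant on $U$.
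\end{proof}

\subsection{Generators and relations}
Put $H:=S^{[n_r]}$, and let $L$ be a sufficiently high power of an ample line bundle on $S$. In particular, we require $G\otimes L$ to be globally generated without higher cohomology whenever $G$ is $\cO_S$, an ideal in $H$, or a closed fiber of some $\cE_i$. Let $Y\to H$ be the bundle of flags
$$V_1\subseteq\cdots\subseteq V_{r-1}\subseteq V_r:=\pi_*(\cI_r\otimes L)\subseteq H^0(L)\otimes\cO,$$
where $V_i$ has the rank $v_i$ of $\pi_*(\cE_i\otimes L)$. Then $Y$ is nonsingular and projective. By Lemma \ref{flag} and Grothendieck's theorem, the subbundles $\pi_*(\cE_i\otimes L)$ define a closed embedding $X\subseteq Y$. Let $J$ be its ideal.

On $S\times Y$ we have a chain of $Y$-flat sheaves and an evaluation map
$$\cP:=\big(V_1\otimes L^{-1}\to\cdots\to V_{r-1}\otimes L^{-1}\to\cI_r\big),\qquad u\colon\cP\to\uO.$$
The last term is the ideal $\cI_r$ itself, pulled back from $H$. Over $X$ the image of $u$ is $\cE$, so there is an exact sequence
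\begin{equation}\label{rel}
0\to\cK\to\cP|_X\xrightarrow{u}\uO\to\cQ\to0.
\end{equation}
Here $\cK_r=0$. The other $\cK_i$ are locally free, since $\cE_i$ has homological dimension at most $1$. Define
$$W:=\sHom_\pi(\cK,\cQ).$$

\subsection{Perfect obstruction theory}
\begin{prop}\label{pot}
The sheaf $W$ is locally free, and $u$ induces a surjection $o\colon W^\vee\to J/J^2$. Consequently
$$\alpha=(o,\id)\colon\ \Fb:=\{W^\vee\to\Omega_Y|_X\}\longrightarrow\{J/J^2\to\Omega_Y|_X\}$$
is a perfect obstruction theory. Its rank is the number $d$ of Theorem \ref{main}.
\end{prop}
\begin{proof}
\textbf{Step 1:} \emph{(local freeness)} Put $\cE_{r+1}:=\cO$ and $\cG_j:=\cE_{j+1}/\cE_j$. The sheaves $\cG_j$ are $X$-flat with torsion fibers. The subchains $(\cE_{\max(i,j)}/\cE_i)_i$ filter $\cQ$ with quotients $\cG_j^{\le j}$ for $j\le r$, and filter $\bQ$ with the same quotients for $j<r$. By \eqref{const}, for any chain $A$ the complexes $\dR\sHom_\pi(A,\cQ)$ and $\dR\sHom_\pi(A,\bQ)$ are iterated extensions of the corresponding $\dR\sHom_\pi(A_j,\cG_j)$.

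Let $j<r$, and denote the fibers at a closed point of $X$ by roman letters. By the choice of $L$ we have $\Ext^p(P_j,G_j)=0$ for $p>0$. Hence for $p>0$,
$$\Ext^p(K_j,G_j)\cong\Ext^{p+1}(E_j,G_j)=0.$$
Indeed, $\Ext^2(E_j,G_j)$ is dual to $\Hom(G_j,E_j\otimes\omega_S)$, which vanishes because $G_j$ is torsion. Since $\cK_r=0$, base change now shows that
\begin{equation}\label{bundles}
\dR\sHom_\pi(\cK,\bQ)=\dR\sHom_\pi(\cK,\cQ)=W\quad\text{and}\quad\dR\sHom_\pi(\cP|_X,\bQ)
\end{equation}
are vector bundles in degree $0$. By the projection formula,
\begin{equation}\label{proj}
\Hom(\cK,\cQ\otimes N)=\Hom(W^\vee,N),
\end{equation}
naturally in the coherent sheaf $N$ on $X$.

\textbf{Step 2:} \emph{(the surjection)} Let $J^2\subseteq J'\subseteq J$ be an ideal, and put $X':=V(J')$ and $N:=J/J'$. By flatness over $Y$, the rows of the diagram
$$\xymatrix@R=1.5em{
0\ar[r]&\cP|_X\otimes N\ar[r]\ar[d]^u&\cP|_{X'}\ar[r]\ar[d]^u&\cP|_X\ar[r]\ar[d]^u&0\\
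0\ar[r]&\uO|_X\otimes N\ar[r]&\uO|_{X'}\ar[r]&\uO|_X\ar[r]&0}$$
are exact. With $\cQ':=\coker(u|_{X'})$, the snake lemma gives an exact sequence, natural in $N$,
\begin{equation}\label{snake}
\cK\xrightarrow{o_N}\cQ\otimes N\to\cQ'\to\cQ\to0.
\end{equation}
Explicitly, $o_N(k)$ is the class of $u(\tilde k)$ for any lift $\tilde k\in\cP$ of $k$. By \eqref{proj}, $o_{J/J^2}$ is a map $o\colon W^\vee\to J/J^2$.

Now choose $J'$ so that $N=\coker(o)$. Then $o_N=0$, so $\cQ'$ is flat over $X'$ by \eqref{snake} and the flatness criterion. By Lemma \ref{flag}, the flag of ideals $\cE':=\operatorname{im}(u|_{X'})$ defines a morphism $\rho\colon X'\to X$. We have $\cE'_r=\cI_r|_{X'}$. Moreover, $V_i|_{X'}\subseteq\pi_*(\cE'_i\otimes L)$ are subbundles of $H^0(L)\otimes\cO_{X'}$ of the same rank, so they are equal. Thus the composition $X'\xrightarrow{\rho}X\subseteq Y$ is the inclusion of $X'$. It follows that $X'=X$, that is, $N=0$.

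So $o$ is surjective, which makes $h^0(\alpha)$ bijective and $h^{-1}(\alpha)$ surjective.

\textbf{Step 3:} \emph{(rank)} We have $\dim Y=2n_r+\sum_{j<r}v_j(v_{j+1}-v_j)=2n_r+\sum_{j<r}\chi(P_j,G_j)$, and $\rank W=\sum_{j<r}\chi(K_j,G_j)$ by Step 1. Hence $\rank\Fb=2n_r+\sum_{j<r}\chi(E_j,G_j)$. This equals $d$, since by Riemann-Roch
\[\chi(E_j,G_j)=\chi(I_j,I_{j+1}(D_j))-\chi(I_j,I_j)=n_j-n_{j+1}+\tfrac12\beta_j\cdot(\beta_j-K_S).\qedhere\]
\end{proof}

\begin{cor}
The map $o$ embeds the normal cone $C_{X/Y}$ in $W$, and the virtual class is
$$[X]^{\vir}=0_W^![C_{X/Y}]\in A_d(X).$$
\end{cor}

\subsection{Virtual tangent bundle}
Twisting by line bundles identifies the map $\delta$ for $A=B=\cE$ with the map $(f_i)\mapsto(f_{i+1}\Phi_i-\Phi_if_i)$. The right hand side of \eqref{Tvir} is therefore
$$\mathbb T:=\cone\big(\dR\pi_*\cO\xrightarrow{\id}\dR\sHom_\pi(\cE,\cE)\big)[1].$$

\begin{prop}\label{tangent}
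The derivative of $u$ induces an isomorphism $\gamma\colon\Fbv\to\mathbb T$.
\end{prop}
\begin{proof}
\textbf{Step 1:} \emph{(the derivative of $u$)} A local section of $T_Y|_X$ is a derivation $\xi\colon\cO_Y\to\cO_X$. Extend it $\cO_S$-linearly to $\cO_{S\times Y}$, and define
$$\kappa\colon T_Y|_X\to\sHom_\pi(\cP|_X,\cQ),\qquad\kappa(\xi)(p):=\xi(u(p))\bmod\cE.$$
The Leibniz rule shows that $\kappa(\xi)$ is linear, because $u(p)|_X\in\cE$. The formula for $o$ after \eqref{snake} gives $\kappa(\xi)|_{\cK}=(\id\otimes\xi)\circ o_{J/J^2}$. In other words, the differential of $\Fbv=\{T_Y|_X\to W\}$ is $\kappa$ followed by restriction to $\cK$. So we have a map of complexes
\begin{equation}\label{kappa}
(\kappa,\id)\colon\Fbv\to\sHom_\pi\big(\{\cK\to\cP|_X\},\cQ\big).
\end{equation}
The formula for $\kappa$ is the one that computes the tangent spaces of Hilbert schemes and flag varieties. Its last component is the projection to $T_H|_X\cong\sHom_\pi(\cE_r,\cQ_r)$. On vertical vectors it gives
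\begin{equation}\label{vertical}
T_{Y/H}|_X\cong\sHom_\pi(\cP|_X,\bQ),
\end{equation}
since both sides consist of the compatible tuples of maps $V_i\to V_r/V_i=\pi_*(\bQ_i\otimes L)$ for $i<r$.

\textbf{Step 2:} \emph{(reduction to $H$)} By \eqref{rel}, the complexes $\{\cK\to\cP|_X\}$ and $\{\uO\to\cQ\}$, placed in degrees $-1,0$, represent $\cE$ and $\cE[1]$. Apply $\dR\sHom_\pi(\{\cK\to\cP|_X\},-)$ to
$$0\to\bQ\to\{\uO\to\cQ\}\to\{\uO\to\underline{\cQ_r}\}\to0,$$
using a short exact sequence of injective resolutions. By \eqref{const} this gives the bottom row of the next diagram. By Step 1, the map \eqref{kappa} and the inclusion $\cQ\to\{\uO\to\cQ\}$ give a map of short exact sequences of complexes, and hence of exact triangles
$$\xymatrix@R=1.6em{
\{T_{Y/H}|_X\to W\}\ar[r]\ar[d]&\Fbv\ar[r]\ar[d]&T_H|_X\ar[d]\\
\dR\sHom_\pi(\cE,\bQ)\ar[r]&\dR\sHom_\pi(\cE,\cE)[1]\ar[r]&\dR\sHom_\pi(\cI_r,\cI_r)[1].}$$
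Let $\gamma$ be the middle vertical arrow followed by the projection to $\mathbb T$. The left vertical arrow is an isomorphism by \eqref{bundles} and \eqref{vertical}. Add the summand $\dR\pi_*\cO[1]$ to the second and third terms of the top row, and map it to the bottom row by scalars. By the five lemma, it remains to see that
$$T_H|_X\oplus\dR\pi_*\cO[1]\to\dR\sHom_\pi(\cI_r,\cI_r)[1]$$
is an isomorphism.

\textbf{Step 3:} \emph{(the Hilbert scheme of points)} This last fact is well known, and can be checked at a closed point $I\in H$ as follows. The scalar maps $H^p(\cO_S)\to\Ext^p(I,I)$ are split by the trace. They are bijective for $p=0,2$, because $\Hom(I,I)=\C$ and $\Ext^2(I,I)^*=\Hom(I,I\otimes\omega_S)=H^0(\omega_S)$. By Riemann-Roch, $\dim\Ext^1(I,I)=2n_r+h^1(\cO_S)$. Since $\Hom(I,\cO_S)=\C$, the sequence
$$0\to\Hom(I,\cO_S/I)\to\Ext^1(I,I)\to\Ext^1(I,\cO_S)$$
is exact. The space $H^1(\cO_S)$ injects into its last term, because $\Ext^1(\cO_S/I,\cO_S)=0$. So $T_IH\oplus H^1(\cO_S)\to\Ext^1(I,I)$ is an injection between spaces of the same dimension.
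\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}
Propositions \ref{pot} and \ref{tangent} give a perfect obstruction theory
$$\alpha\circ\gamma^\vee\colon\mathbb T^\vee\to\tau_{\ge-1}\LL_X$$
with the required virtual tangent bundle and virtual dimension. We check that it is natural, meaning independent of our only choice $L$. We then lift it to the full cotangent complex. The lift is not needed for the virtual class, but \cite{GSY17a} uses this convention.

\smallskip
\textbf{Step 1:} \emph{(independence of $L$)} Let $(Y^1,\cP^1)$ and $(Y^2,\cP^2)$ come from two choices of $L$, possibly powers of different ample bundles. Embed $X$ diagonally in $Y:=Y^1\times_HY^2$, and put
$$\cP_i:=\cP^1_i\oplus\cP^2_i\quad(i<r),\qquad\cP_r:=\cI_r,$$
with the evident map $u$. The proofs of both propositions apply to $(Y,\cP)$, the assertions about the bundles $V_i$ being applied to each of the two flags. For $s=1,2$, the projection $Y\to Y^s$ and the inclusion $\cK^s\subseteq\cK$ define a map $g_s\colon\Fb_s\to\Fb$. As $u$ restricts to $u^s$ on $\cP^s$, the formulas for $o$ and $\kappa$ give $\alpha\circ g_s=\alpha_s$ and $\gamma_s\circ g_s^\vee=\gamma$. Hence $\alpha_s\circ\gamma_s^\vee=\alpha\circ\gamma^\vee$ for both values of $s$.

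\smallskip
\textbf{Step 2:} \emph{(the full cotangent complex)} Choose a Tate resolution $(A,\partial)\to\cO_X$. This is a quasi-isomorphism of commutative dg $\cO_Y$-algebras, with $A$ freely generated by vector bundles in negative degrees. In characteristic zero it computes the cotangent complex \cite{Q70}: if $M:=(\Omega_{A/\cO_Y}\otimes_A\cO_X)[-1]$, then
$$\LL_X=\cone(M\to\Omega_Y|_X).$$
The complex $M$ consists of vector bundles in degrees $\le0$, and $h^0(M)\cong J/J^2$ by $da\mapsto\partial a$ for $a\in A^{-1}$. We lift $o$ to $M$ by using the universal derivation in place of $\xi$, as in the reduced Atiyah class of \cite{G11}.

Let $\widetilde\cE_i:=\ker(\pi^*A\to\cQ_i)$. The maps $\widetilde\cE\to\cE$ and $\cP\otimes A\to\cP|_X$ are quasi-isomorphisms, the second by flatness. So the cone of $u\colon\cP\otimes A\to\widetilde\cE$ is quasi-isomorphic to $\cK[1]$. The universal $\cO_{S\times Y}$-linear derivation of $\pi^*A$ induces a map $\widetilde\cE\to\cQ\otimes M[1]$. By the Leibniz rule this map is $\pi^*A$-linear and kills the image of $\cP\otimes A$, so it extends by zero to the cone. The quasi-isomorphic algebras $\pi^*A$ and $\cO_{S\times X}$ have equivalent derived categories of chains. We therefore get a morphism $\cK\to\cQ\otimes M$ in the derived category of chains on $S\times X$.

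To compute it on $h^0$, lift $k\in\cK_i$ to $\tilde k\in\cP_i$, and write $u(\tilde k)=\partial a$ locally. Then $k$ is represented by the cycle $(\tilde k,-a)$ of the cone. This maps to $-da$, whose class is $-o_{J/J^2}(k)$. After a change of sign, the projection formula $\dR\sHom_\pi(\cK,\cQ\otimes M)=W\otimes M$ thus gives a morphism $\tilde o\colon W^\vee\to M$ with $h^0(\tilde o)=o$. Represent $\tilde o$ by maps of complexes $W^\vee\xleftarrow{\sim}M'\to M$, with $M'$ in degrees $\le0$. Then
$$\Fb\xleftarrow{\ \sim\ }\cone(M'\to\Omega_Y|_X)\longrightarrow\cone(M\to\Omega_Y|_X)=\LL_X$$
is the required lift of $\alpha$.

This construction commutes with maps of Tate resolutions and with the maps $g_s$. Any two resolutions, over $Y^1$ and $Y^2$, map to a common one over $Y^1\times_HY^2$, obtained by adjoining generators to their tensor product. So the lift $\mathbb T^\vee\to\LL_X$ is also independent of all choices. \qed

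\end{document}
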